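# Uniform generators without small boundaries, and a sharp two-valued coding theorem for flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burguet characterized the flows that have a uniform generator among those with the small flow boundary property. We remove this hypothesis: a flow without fixed points has a uniform generator if and only if its time-one map has a symbolic extension and its periodic orbits grow at most exponentially. For an aperiodic flow and $p/q$ irrational, we show that there is a two-element uniform generator with return times exactly $p$ and $q$ if and only if $e^{-ph}+e^{-qh}>1$, where $h$ is the symbolic extension entropy. This answers a question of Burguet. We also determine exactly which time-$t$ maps of an aperiodic flow have a uniform generator made of $\ell$ towers.

## 1. Introduction

### 1.1 Definitions

Throughout, $(X,d)$ is a compact metric space, $T$ is a homeomorphism and $\Phi=(\phi_t)$ is a continuous flow. A flow is *aperiodic* if it has neither fixed points nor periodic orbits. We write $N_\Phi(m)$ for the number of periodic orbits of least period at most $m$.

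A *symbolic extension* of $T$ is a factor map $\pi:(Y,\sigma)\to(X,T)$ from a subshift on a finite alphabet. The infimum of $h_{\rm top}(Y)$ over these is $h_{\rm sex}(T)\in[0,\infty]$. We put $h_{\rm sex}(\Phi)=h_{\rm sex}(\phi_1)$.

A *symbolic flow* is the suspension $Y_r$ of a subshift under a continuous roof $r>0$. A *symbolic extension* of $\Phi$ is a factor map $\pi:Y_r\to X$. For maps and for flows, an *embedding* is a Borel equivariant map $\psi$ with $\pi\circ\psi=\mathrm{Id}_X$.

Let $X'\subset X$ be an invariant Borel set; by default $X'=X$. A *uniform generator for $T$ on $X'$* is a Borel map $\kappa$ from $X'$ to a finite set of labels such that for every $\varepsilon>0$ there is $N$ with
$$\kappa(T^jx)=\kappa(T^jx')\ \text{ for all }|j|\le N\quad\Longrightarrow\quad d(x,x')<\varepsilon .$$
The sequence $(\kappa(T^jx))_{j\in\mathbb Z}$ is the *name* of $x$.

A *cross-section* of a flow on $X'$ is a Borel set $S\subset X'$ that every orbit in $X'$ visits along a bi-infinite sequence of times, with gaps bounded above and below by positive constants. Let $t_S$ and $T_S$ be its return time and return map. A *uniform generator for $\Phi$ on $X'$* is a cross-section $S$ with a finite-valued Borel map $\kappa$ on $S$ such that for every $\varepsilon>0$ there is $N$ with
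$$\kappa(T_S^jx)=\kappa(T_S^jx')\ \text{ for all }|j|\le N\quad\Longrightarrow\quad d(x,x')<\varepsilon\ \text{ and }\ |t_S(x)-t_S(x')|<\varepsilon .$$
The *tower* over $A\subset S$ is $\{\phi_sx: x\in A,\ 0\le s<t_S(x)\}$.

A map or flow has a uniform generator if and only if it has a symbolic extension with an embedding ([BuD, Theorem 1.2], [Bu, Proposition 3.2]). The subshift is the closure of the set of names, and the roof is the continuous extension of $t_S$.

### 1.2 Previous results

Burguet [Bu, Theorems 1.1, 3.8 and 3.9] treated flows without fixed points that have the *small flow boundary property* (SFBP). He showed that such a flow has a symbolic extension if and only if $\phi_1$ does. It has a uniform generator if and only if, in addition, $N_\Phi$ grows at most exponentially. Both properties are invariant under orbit equivalence.

Burguet and Shi [BS] removed SFBP from the statements about symbolic extensions, and explicitly left uniform generators aside. Gutman and Shi [GS] proved SFBP for finite-dimensional flows without fixed points and with countably many periodic orbits. For homeomorphisms, the theory of Burguet and Downarowicz [BuD] requires an isomorphic zero-dimensional extension, which the small boundary property provides.

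These hypotheses are real restrictions. Dranishnikov and Levin [DL] constructed an aperiodic isometry of a compact metric space which, by Meyerovitch [M], lacks the small boundary property. Its unit suspension is an aperiodic flow without SFBP [Bu, Lemma 2.15].

Cross-sections with two return times exist for measure-preserving flows (Rudolph [R]) and for free Borel flows (Slutsky [S]). Burguet [Bu, Question 4.1] asked whether every aperiodic symbolic flow has a symbolic extension with an embedding, over a subshift of $\{0,1\}^{\mathbb Z}$, whose roof depends only on the zero coordinate. His Lemma 4.3 gives a conjugate model with roof values $p,q$ when $h_{\rm top}<2\log2/(p+q)$, but it needs a third symbol on which the roof is not prescribed.

Finally, for an aperiodic flow with a uniform generator, small $t$ and any $\alpha>0$, [Bu, Theorem 1.2] gives three towers whose $\phi_t$-names determine points uniformly *up to a time shift of size $\alpha$*.

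### 1.3 New results

**Theorem A.** *Let $\Phi$ be any flow without fixed points. Then $\Phi$ has a uniform generator if and only if both of the following hold:*

1. *$\phi_t$ has a symbolic extension for some (equivalently, every) $t\ne0$;*
2. *there is $K$ with $N_\Phi(m)\le K^m$ for all integers $m\ge1$.*

*This property is invariant under orbit equivalence.*

**Theorem B.** *Let $\Phi$ be aperiodic. Let $p_1,\dots,p_\ell>0$ with some ratio $p_i/p_j$ irrational, and let $H>0$ solve $\sum_i e^{-Hp_i}=1$. The following are equivalent:*

1. *$h_{\rm sex}(\Phi)<H$.*
2. *$\Phi$ has a uniform generator $\kappa:S\to\{1,\dots,\ell\}$ with $t_S(x)=p_{\kappa(x)}$ for every $x\in S$.*
3. *$\Phi$ has a symbolic extension $Y_r$ with an embedding, where $Y\subset\{1,\dots,\ell\}^{\mathbb Z}$ and $r(y)=p_{y_0}$.*

Symbolic flows have $h_{\rm sex}=h_{\rm top}<\infty$. So the case $\ell=2$ answers Burguet's question affirmatively, with the exact range of irrationally related roof values.

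**Theorem C.** *Let $\Phi$ be aperiodic, $t\neq0$ and $\ell\ge2$. The following are equivalent:*

1. *$|t|\,h_{\rm sex}(\Phi)<\log\ell$.*
2. *Some cross-section has a Borel partition into at most $\ell$ sets whose towers form a uniform generator for $\phi_t$.*
3. *$\phi_t$ has a uniform generator with at most $\ell$ labels.*

Compared with [Bu, Theorem 1.2], two towers suffice, the error $\alpha$ disappears, and the range of $t$ is optimal. Theorems B and C are new even for symbolic flows.

**Theorem D.** *A homeomorphism $T$ has a uniform generator if and only if it has a symbolic extension and $|\mathrm{Fix}(T^m)|\le K^m$ for some $K$ and all $m\geq 1$. If $T$ is aperiodic, it has one with at most $\ell$ labels if and only if $h_{\rm sex}(T)<\log\ell$.*

For an extension $\pi$ and an invariant measure $\mu$, put $h^\pi(\mu)=\sup\{h(\nu):\pi\nu=\mu\}$.

**Corollary E.** *For an aperiodic flow, the infimum of the topological entropies of its symbolic extensions does not change if an embedding is required. The same holds for the infimum of $h^\pi(\mu)$, for each invariant measure $\mu$.*

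An isometry is $h$-expansive with zero entropy, so by (F2) below the suspension of the Dranishnikov–Levin example has $h_{\rm sex}=0$. Although it lacks SFBP, it therefore has a two-element uniform generator with any irrationally related return times. In particular, Theorem A is strictly more general than Burguet's theorem.

**Method.** Earlier proofs first replace the system by a zero-dimensional one. We instead code finite sets of words that contain *all* lifts of an orbit segment to a given symbolic extension. The overlaps between these sets are controlled by the ball-growing argument from distributed computing [A, AP]. Counting lifts goes back to [BD1], and writing prefix codes into free positions is used in [BuD]. The rotation coding in Lemma 4 follows [BD2]. Storing information in the order of the return times is Rudolph's idea [R].

## 2. Quoted results

**(F1)** $h_{\rm sex}(\phi_t)=|t|\,h_{\rm sex}(\phi_1)$ for $t\ne0$ [BD2, Theorem 3.4].

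**(F2)** An asymptotically $h$-expansive homeomorphism has a symbolic extension of the same topological entropy [BFF]. The time-one map of a symbolic flow is asymptotically $h$-expansive [Bu, Lemma 3.17]. Hence $h_{\rm sex}(\Phi)\le h_{\rm top}(Y_r)$ for every symbolic extension $Y_r$ of $\Phi$.

**(F3)** Invariant measures of $Y_r$ correspond to shift-invariant measures $\nu$ on $Y$ and have entropy $h(\nu)/\int r\,d\nu$ (Abramov's formula). This entropy function is upper semicontinuous, and its maximum is $h_{\rm top}(Y_r)$.

**(F4)** If $P,Q>0$ and $P/Q$ is irrational, every free Borel flow on a standard Borel space has a Borel cross-section with all return times in $\{P,Q\}$ [S].

**(F5)** For flows without fixed points, the existence of a symbolic extension of the time-one map is invariant under orbit equivalence [BS, Section 3].

We also use an elementary observation. For irrational $\theta$, let $g_N(\theta)$ be the largest gap in the set $\{k-j\theta:k\in\mathbb Z,\ 0\le j\le N\}$. Then $g_N(\theta)\to0$, and
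$$\lfloor s+j\theta\rfloor=\lfloor s'+j\theta\rfloor\ \text{ for }0\le j\le N\quad\Longrightarrow\quad|s-s'|\le g_N(\theta).\tag{1}$$
Indeed, no point of that set lies strictly between $s$ and $s'$. The same holds with ceilings in place of floors.

## 3. Coding the non-periodic points

The following proposition is the core of the paper.

**Proposition 1.** *Let $F$ be a homeomorphism of a compact metric space $Z$, with a symbolic extension $\pi:Y\to Z$, $Y\subset A^{\mathbb Z}$. On the set $Z'$ of non-periodic points, $F$ has a uniform generator with at most $8|A|$ labels.*

**Lemma 2 (ball growing).** *Let $W$ be a finite set and $\mathcal E$ a family of nonempty subsets of $W$. Join two elements of $W$ by an edge if some member of $\mathcal E$ contains both. Let $\lambda>1$ and an integer $R\ge1$ satisfy $|W|\le\lambda^R$. Then there is a family $\mathcal C$ of nonempty subsets of $W$ such that:*

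- *every member of $\mathcal E$ is contained in a member of $\mathcal C$;*
- *any two elements of a member of $\mathcal C$ are joined by a path of length at most $2R$;*
- *$\sum_{C\in\mathcal C}|C|\le\lambda|W|$.*

*Proof.* Start with $V=W$ and repeat the following while $V\ne\emptyset$. Pick $v\in V$, and let $B_j$ be the ball of radius $j$ about $v$ in the graph induced on $V$. There is $0\le j<R$ with $|B_{j+1}|\le\lambda|B_j|$, since otherwise $|B_R|>\lambda^R\ge|W|$. Put $B_{j+1}$ into $\mathcal C$ and delete $B_j$ from $V$.

The second property is clear. The third holds because the deleted sets partition $W$. For $E\in\mathcal E$, consider the first step at which an element of $E$ is deleted. At that step $E$ is a clique contained in $V$ and meeting $B_j$, so $E\subset B_{j+1}$. ∎

**Lemma 3 (standard Borel markers).** *Given integers $n_k\ge2$, there are Borel sets $Z'=M_0\supset M_1\supset\cdots$ and integers $b_k$ such that, for $k\ge1$, every orbit in $Z'$ visits $M_k$ along a bi-infinite sequence with gaps in $[n_k,b_k]$.*

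*Proof.* Let $G$ be the return map to $M_{k-1}$, let $n=n_k$, and let $(V_i)_{i\ge1}$ be a countable base of $M_{k-1}$. Since $G$ has no periodic points, the Borel sets $U_i=V_i\setminus\bigcup_{0<j<n}G^{-j}V_i$ cover $M_{k-1}$. Put
$$K_0=\emptyset,\qquad K_i=K_{i-1}\cup\Big(U_i\setminus\bigcup_{|j|<n}G^jK_{i-1}\Big),\qquad M_k=\bigcup_iK_i .$$
Along a $G$-orbit, points of $M_k$ are at least $n$ apart, and every point is within $n-1$ steps of $M_k$. So we can take $b_k=2n_kb_{k-1}$, with $b_0=1$. ∎

*Proof of Proposition 1.* We may assume $|A|\ge2$. Let $a=\lceil\log_2|A|\rceil$. We construct $\kappa:Z'\to\{0,1\}^{a+2}$, which suffices because $2^{a+2}\le8|A|$.

**Step 1: constants.** For $k\ge1$ put $R_k=a2^{k+1}$. Choose $m_k$ such that, for $y,y'\in Y$,
$$y_{[-m_k,m_k]}=y'_{[-m_k,m_k]}\quad\Longrightarrow\quad d(\pi y,\pi y')\le\frac1{k(2R_k+1)}.\tag{2}$$
Using a fine finite Borel partition of $Z$, choose an integer $c_k$ and a Borel map $\eta_k:Z\to\{0,1\}^{c_k}$ with
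$$\eta_k(z)=\eta_k(z')\quad\Longrightarrow\quad d(F^iz,F^iz')\le1/k\ \text{ for }|i|\le m_k.\tag{3}$$
Apply Lemma 3 with $n_k=2^{k+1}(c_k+2)$.

**Step 2: clusters.** For $z\in Z$ let
$$E_n(z)=\{y_{[0,n)}:y\in Y,\ \pi y=z\}\subset A^n .$$
This set is nonempty. It depends on $z$ in a Borel way, because $\{z:w\in E_n(z)\}$ is the image of a cylinder and hence closed.

For each $k,n\ge1$ and each nonempty $W\subset A^n$, apply Lemma 2 with
$$\mathcal E=\{E_n(z):z\in Z,\ E_n(z)\subset W\},\qquad R=R_k,\qquad\lambda=2^{\,n/2^{k+1}} .$$
This is allowed since $\lambda^{R_k}=2^{an}\ge|W|$. Fix the resulting family $\mathcal C_k(W)$ and an ordering of it. It is essential that $R_k$ does not depend on $n$.

We claim that for $C\in\mathcal C_k(W)$,
$$E_n(z)\cup E_n(z')\subset C\quad\Longrightarrow\quad d(F^iz,F^iz')\le1/k\ \text{ for }m_k\le i<n-m_k.\tag{4}$$
Take a path $w_0,\dots,w_s$ with $s\le2R_k$, $w_0\in E_n(z)$ and $w_s\in E_n(z')$. For $1\le j\le s$ choose $z_j$ with $w_{j-1},w_j\in E_n(z_j)$, and put $z_0=z$, $z_{s+1}=z'$. For $0\le j\le s$, both $z_j$ and $z_{j+1}$ have a lift equal to $w_j$ on $[0,n)$. Now (2) and the triangle inequality give (4).

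Since $\sum_C|C|/(\lambda|W|)\le1$, Kraft's inequality gives a prefix-free binary code for $\mathcal C_k(W)$ in which the code word of $C$ has length $\lceil\log_2(\lambda|W|/|C|)\rceil$. Fix such a code for each $k$ and $W$.

**Step 3: messages.** Fix $z\in Z'$. Its *$k$-blocks* are the integer intervals $J=[u,v)$ between consecutive visits of its orbit to $M_k$. The $0$-blocks are single sites, and each $k$-block is a union of $(k-1)$-blocks. The *flag* of a $k$-block is the bit saying whether $F^uz\in M_{k+1}$.

To each block $J=[u,v)$ we attach a binary *message* and a set $C_J$ with
$$E_{|J|}(F^uz)\subset C_J\subset A^{|J|}.$$
For a $0$-block, $C_J=A$ and the message is its flag.

For $k\ge1$, let $J$ consist of the $(k-1)$-blocks $I_1,\dots,I_s$ in order. Put $W_J=C_{I_1}\times\dots\times C_{I_s}\subset A^{|J|}$. Shifts of a lift of $F^uz$ are lifts of the corresponding iterates, so $E_{|J|}(F^uz)\subset W_J$. Let $C_J$ be the first member of $\mathcal C_k(W_J)$ containing $E_{|J|}(F^uz)$. The message of $J$ is its flag, followed by $\eta_k(F^uz)$, followed by the code word of $C_J$.

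Since $|J|\ge n_k$, this message has length at most
$$c_k+2+2^{-k-1}|J|+\log_2\frac{|W_J|}{|C_J|}\ \le\ 2^{-k}|J|+\sum_{i=1}^s\log_2|C_{I_i}|-\log_2|C_J| .$$
Let $\Lambda(J)$ be the total length of the messages of $J$ and of all lower-level blocks inside $J$. Then every $k$-block satisfies
$$\Lambda(J)\le(a+2-2^{-k})|J|-\log_2|C_J|.\tag{5}$$
For $k=0$ this reads $1\le a+1-\log_2|A|$. For $k\ge1$, add the preceding estimate to (5) for $I_1,\dots,I_s$; the terms $\log_2|C_{I_i}|$ cancel.

**Step 4: writing.** Give each site of $\mathbb Z$ exactly $a+2$ one-bit slots, and order the slots lexicographically. For $k=0,1,2,\dots$ in turn, write the message of each $k$-block into the first slots of that block that are still free. By (5) there is always room. Slots that are never used receive $0$.

Let $\kappa(z)$ be the content of the slots at site $0$. Each stage is Borel and no slot is rewritten, so $\kappa$ is Borel. The construction commutes with the shift, so the slots at site $i$ contain $\kappa(F^iz)$.

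**Step 5: reading.** We prove the following by induction on $k$.

> For every $N$ there is $D$ such that, if the names of $z,z'\in Z'$ agree on $[-D,D]$, then $z$ and $z'$ have the same blocks of levels $\le k$ meeting $[-N,N]$, with the same sets $C_J$ and the same messages, written in the same slots.

For $k=0$, the message is the first slot of the site.

For $k\ge1$, apply the statement for $k-1$ with $N+b_k$ in place of $N$, and take $D\ge N+b_k$. The flags of the $(k-1)$-blocks show that $z$ and $z'$ have the same $k$-blocks meeting $[-N,N]$. Let $J$ be one of them. It lies in $[-N-b_k,N+b_k]$. So $W_J$ is the same for both points, and so is the set of slots of $J$ left free by the lower levels.

Read in order, these slots give one binary string, which begins both with the message of $J$ for $z$ and with the message of $J$ for $z'$. Given $k$ and $W_J$, the possible messages form a prefix-free set. Hence the two messages agree, and so do the two sets $C_J$. This completes the induction.

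**Step 6: uniformity.** Fix $k\ge1$, take $D$ from Step 5 with $N=m_k$, and suppose the names of $z,z'$ agree on $[-D,D]$. Let $J=[u,v)$ be their common $k$-block containing $0$.

If $u\le-m_k$ and $v>m_k$, apply (4) to $F^uz$ and $F^uz'$ with $C=C_J$ and $i=-u$. This gives $d(z,z')\le1/k$.

Otherwise a common $k$-block starts at some $u'\in[-m_k,m_k]$. Its message shows that $\eta_k(F^{u'}z)=\eta_k(F^{u'}z')$, and (3) gives $d(z,z')\le1/k$. ∎

## 4. From maps to flows

We apply Proposition 1 to a map that moves a long way along the flow, so that the factor $8$ becomes negligible. Let $\mathcal L_n(Y)$ be the set of words of length $n$ in $Y$.

**Lemma 4.** *Let $\tau>0$, let $\pi:Y\to X$ be a symbolic extension of $\phi_\tau$, and let $\theta>1$ be irrational. Put $n=\lceil\theta\rceil+1$. Then the homeomorphism*
$$F(x,\omega)=(\phi_{(\theta+\omega_0)\tau}x,\ \sigma\omega)$$
*of $X\times\{0,1\}^{\mathbb Z}$ has a symbolic extension on at most $4|\mathcal L_n(Y)|$ letters.*

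*Proof.* On $Y\times[0,1)\times\{0,1\}^{\mathbb Z}$ define a bijection $G$ and a map $\Pi$ onto $X\times\{0,1\}^{\mathbb Z}$ by
$$G(y,s,\omega)=\big(\sigma^{\lfloor s+\theta\rfloor+\omega_0}y,\ s+\theta-\lfloor s+\theta\rfloor,\ \sigma\omega\big),\qquad\Pi(y,s,\omega)=(\phi_{s\tau}\pi y,\ \omega).$$
Then $\Pi G=F\Pi$. Label $(y,s,\omega)$ by $(\omega_0,\lfloor s+\theta\rfloor,y_{[0,n)})$. There are at most $4|\mathcal L_n(Y)|$ labels.

The labels along the $G$-orbit at times $-N,\dots,N$ determine $\omega_{[-N,N]}$. They determine $y_{[-N,N]}$, because each step shifts $y$ by a recorded amount between $1$ and $n$. Summing the second entries gives $\lfloor s+j\theta\rfloor$ for $0\le j\le N$, so by (1) they determine $s$ to within $g_N(\theta)$.

Thus $\Pi$ is a uniformly continuous function of the name. It extends to a factor map from the closure of the set of names, which is a subshift. ∎

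Let $X_{\rm ap}$ be the set of points that are neither fixed nor periodic for $\Phi$. It is invariant and Borel, since its complement is the union of the closed sets $\{x:\phi_tx=x\text{ for some }t\in[1,n]\}$.

**Proposition 5.** *Let $h_{\rm sex}(\Phi)<h'<\infty$ and $\tau>0$. For every sufficiently large $P$ with $P/\tau$ irrational, $\Phi$ has a uniform generator $(S,\kappa)$ on $X_{\rm ap}$ with at most $e^{h'P}$ labels, such that $t_S(x)\in\{P,P+\tau\}$ and $t_S(x)$ is determined by $\kappa(x)$.*

*Proof.* By (F1), $\phi_\tau$ has a symbolic extension $Y$ with $h_{\rm top}(Y)<\tau h'$. Take $F$ and $n$ as in Lemma 4, with $\theta=P/\tau$. By Proposition 1, $F$ has a uniform generator $\kappa_0$ on its non-periodic points with at most $32|\mathcal L_n(Y)|$ labels.

By (F4), $X_{\rm ap}$ has a cross-section $S$ with return times in $\{P,P+\tau\}$. For $x\in S$ define $\omega(x)\in\{0,1\}^{\mathbb Z}$ by $t_S(T_S^jx)=P+\tau\,\omega(x)_j$. The map $\iota(x)=(x,\omega(x))$ is Borel, satisfies $\iota T_S=F\iota$, and takes values in the non-periodic points of $F$. Hence
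$$\kappa(x)=\big(\kappa_0(\iota x),\ \omega(x)_0\big)$$
is a uniform generator that determines the return time. It has at most $64|\mathcal L_n(Y)|$ labels, and
$$\frac1P\log\big(64|\mathcal L_n(Y)|\big)\longrightarrow \frac{h_{\rm top}(Y)}{\tau}<h'\qquad(P\to\infty).\qquad∎$$

## 5. Periodic orbits and the proof of Theorem A

**Lemma 6.** *Suppose $\phi_1$ has a symbolic extension $\pi:Y\to X$, and $N_\Phi(m)\le K^m$ for an integer $K$ and all $m\ge1$. Then $\Phi$ has a uniform generator on the union of its periodic orbits.*

*Proof.* For each periodic orbit $\gamma$, of least period $\rho$, put $m=\lceil\rho\rceil$. Choose $x_0\in\gamma$ and let $x_j=\phi_{j\rho/m}x_0$ for $j\in\mathbb Z$. Let $S$ be the countable set of all these points. The return time on $\gamma$ is $\rho/m\in(1-1/m,1]$. Only finitely many orbits have $m=1$, so $S$ is a cross-section.

For each $\gamma$ choose:

- a word $w\in\{1,\dots,K\}^{m}$, so that different orbits with the same $m$ get different words;
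- an $m$-periodic set $\{\dots<u_0<u_1<\cdots\}\subset\mathbb Z$ with gaps in $[g,2g)$, where $g=\lfloor\sqrt m\rfloor$;
- for each $u$ in this set, a lift $y^u\in\pi^{-1}(x_u)$ depending only on $u\bmod m$.

For $u_i\le j<u_{i+1}$, the label of $x_j$ records:

- whether $j\equiv0\pmod m$, and the letter $w_{j\bmod m}$;
- whether $j=u_i$;
- the three letters $y^u_{j-u}$ for $u=u_{i-1},u_i,u_{i+1}$, in that order.

The label depends only on $j\bmod m$ and lies in a finite set independent of $\gamma$.

Let $\varepsilon>0$. Choose $n$ such that points of $Y$ agreeing on $[-n,n]$ have images less than $\varepsilon/3$ apart. Choose $m_0\ge\max(n^2,1/\varepsilon)$ such that $d(x,\phi_sx)<\varepsilon/3$ for all $x$ and all $|s|\le2/\sqrt{m_0}$. Consider two points of $S$ whose names agree on $[-m_0,m_0]$.

If one of them lies on an orbit with $m\le m_0$, this window contains two consecutive marks "$j\equiv0$". It therefore shows $m$, $w$ and $j\bmod m$, and the two points are equal.

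Otherwise both orbits have $m>m_0$, and the return times differ by less than $\varepsilon$. Let $x_j$ be one of the two points, with $u=u_i\le j<u_{i+1}$. Since $g\ge n$, we have $[j-n,j+n]\subset[u_{i-1},u_{i+2})$. The second entries of the labels show which of these three consecutive intervals contains each site of $[j-n,j+n]$. The third entries then give $\sigma^{j-u}y^u$ on $[-n,n]$. Moreover
$$\pi(\sigma^{j-u}y^u)=\phi_{j-u}x_u=\phi_sx_j,\qquad s=(j-u)(1-\rho/m)\in[0,2/\sqrt m].$$
So each of our two points is within $\varepsilon/3$ of the image of a point of $Y$, and these two points of $Y$ agree on $[-n,n]$. Our two points are therefore less than $\varepsilon$ apart. ∎

*Proof of Theorem A.* By (F1), condition 1 does not depend on $t$.

Assume conditions 1 and 2. Proposition 5 gives a uniform generator on $X_{\rm ap}$. As there are no fixed points, Lemma 6 gives one on $X\setminus X_{\rm ap}$. Their union, with disjoint sets of labels, is a uniform generator on $X$.

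Conversely, let $Y_r$ be a symbolic extension with an embedding $\psi$. Condition 1 follows from (F2). The map $\psi$ sends distinct periodic orbits to distinct periodic orbits of the same period. An orbit of $Y_r$ of period at most $m$ comes from a point of $Y$ of period at most $m/\min r$. This gives condition 2.

Finally, let $\Phi$ satisfy conditions 1 and 2, and let a homeomorphism $\Gamma$ be an orbit equivalence from $\Phi$ to $\Psi$. By (F5), $\Psi$ satisfies condition 1. Choose $s>0$ smaller than every period of $\Phi$. By compactness, the distance between $\Gamma x$ and $\Gamma\phi_sx$ is bounded below by a positive constant. So there is $s'>0$ such that every $\Psi$-arc joining two such points takes time at least $s'$.

A $\Phi$-orbit $\gamma$ of period $\rho$ contains $\lfloor\rho/s\rfloor\ge\rho/(2s)$ arcs of duration $s$ with disjoint interiors. Hence $\Gamma\gamma$ has period at least $s'\rho/(2s)$. Thus $N_\Psi(m)\le N_\Phi(2sm/s')$, and $\Psi$ satisfies condition 2. ∎

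## 6. Proof of Theorem B

**1 ⇒ 2.** Relabel so that $p_1<p_2$ and $p_1/p_2$ is irrational. Put $\tau=p_2-p_1$; then $p_2/\tau$ is irrational. Fix $h'$ with $h_{\rm sex}(\Phi)<h'<H$. The *duration* of a word $w$ over $\{1,\dots,\ell\}$ is $\|w\|=\sum_ip_{w_i}$.

The words of length $m-1$ satisfy $\sum_we^{-H\|w\|}=1$, and their durations take at most $m^\ell$ values. So some duration $\Delta'$ is shared by at least $m^{-\ell}e^{H\Delta'}$ of them. Prefix these words with the letter $2$. We obtain a set $\mathcal U$ of words of length $m$, all starting with $2$ and all of duration $\Delta=\Delta'+p_2\ge m\min_ip_i$. Fix $m\ge2$ so large that
$$|\mathcal U|\ge m^{-\ell}e^{-Hp_2}e^{H\Delta}>e^{h'\Delta}.$$

For $n\ge1$ and $b\in\{1,2\}$, consider the *code words*
$$1^m\,u_1\cdots u_n\,2\,c\,2^b,\qquad u_i\in\mathcal U,\quad c\in\{1,2\},$$
where exponents denote repetition. They have a common length $L$. Those with $c=1$ have duration
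$$P=n\Delta+(m+1)p_1+(b+1)p_2,$$
and those with $c=2$ have duration $P+\tau$. For each $n$ fix $b$ so that $P/\tau$ is irrational, which is possible because $p_2/\tau$ is irrational. In any concatenation of code words, $1^m$ occurs exactly at the beginnings of the code words.

For large $n$ we have $|\mathcal U|^n\ge e^{h'P}$, and Proposition 5 gives a uniform generator $(S_0,\kappa_0)$ on $X$ for this $P$. Assign distinct strings $u_1\cdots u_n$ to the labels of $\kappa_0$. For each label, choose $c$ so that the duration of its code word equals its return time.

If $x\in S_0$ has code word $w_1\cdots w_L$, put the points $\phi_{\|w_1\cdots w_i\|}x$, $0\le i<L$, into $S$, with labels $w_{i+1}$. This defines a cross-section $S$ and a Borel map $\kappa$ with $t_S=p_\kappa$.

Suppose $z,z'\in S$ have $\kappa$-names that agree on $[-(N+2)L,(N+2)L]$. Locating the occurrences of $1^m$, we find that $z=\phi_sx$ and $z'=\phi_sx'$ with the same $s\in[0,P+\tau]$, where $x,x'\in S_0$ have $\kappa_0$-names that agree on $[-N,N]$. So $d(x,x')\to0$ uniformly as $N\to\infty$. By uniform continuity of the flow on $X\times[0,P+\tau]$, the same holds for $d(z,z')$.

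**2 ⇒ 3.** Take the symbolic extension associated with $(S,\kappa)$ in §1.1. Its roof equals $p_{y_0}$ on the dense set of names, hence everywhere.

**3 ⇒ 1.** Let $\nu$ attain the maximum in (F3), and let $\nu_i=\nu\{y_0=i\}$. By Gibbs' inequality for the probability vector $(e^{-Hp_i})_i$,
$$h(\nu)\le-\sum_i\nu_i\log\nu_i\le H\sum_i\nu_ip_i=H\int r\,d\nu .$$
Equality throughout forces $\nu$ to be the Bernoulli measure with weights $e^{-Hp_i}$. Then $Y$ is the full shift, and its periodic points project to periodic or fixed points of $\Phi$, a contradiction. Together with (F2), this gives
$$h_{\rm sex}(\Phi)\le h_{\rm top}(Y_r)<H.\tag{6}$$
∎

## 7. Proofs of Theorems C and D

*Proof of Theorem C.* The maps $\phi_t$ and $\phi_{-t}$ have the same uniform generators, so assume $t>0$. The implication 2 ⇒ 3 is trivial.

**3 ⇒ 1.** The closure of the set of names is a symbolic extension of $\phi_t$ on $\ell$ letters. It has no periodic points, so it is a proper subshift of the full shift and has entropy less than $\log\ell$. Now apply (F1).

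**1 ⇒ 2.** Fix $h'$ with $h_{\rm sex}(\Phi)<h'<(\log\ell)/t$, and fix an irrational $\beta\in(0,1)$. Choose $m\ge2$ with $\ell^{m-1}>e^{h'mt}$. Let $\mathcal U$ be the set of all words of length $m$ over $\{1,\dots,\ell\}$ that start with $2$. Put
$$P=(nm+1+m+\beta)\,t .$$
For large $n$ we have $|\mathcal U|^n\ge e^{h'P}$, and Proposition 5 with $\tau=t$ gives a uniform generator $(S_0,\kappa_0)$. Assign to its labels distinct words $u_1\cdots u_n2$ with $u_i\in\mathcal U$. We call these words *bodies*.

Cut the orbit segment from each $x\in S_0$ to its next return into intervals closed on the left and open on the right. The first $nm+1$ intervals have length $t$ and are labelled by the successive letters of the body of $\kappa_0(x)$. The last interval has length $(m+\beta)t$ or $(m+1+\beta)t$ and is labelled $1$. The left endpoints form a cross-section with a Borel partition into at most $\ell$ sets. Let $\kappa:X\to\{1,\dots,\ell\}$ be the corresponding partition into towers.

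For $z\in X$, let $\dots<s_0\le0<s_1<\cdots$ be the times at which its orbit visits $S_0$, and put $k_j=\lceil s_j/t\rceil$. Each interval of length $t$ contains exactly one point of $t\mathbb Z$, and each last interval contains at least $m$ such points. So the $\phi_t$-name of $z$ consists of the bodies, starting at the sites $k_j$, separated by runs of at least $m$ ones. Bodies begin and end with $2$ and do not contain $1^m$. Hence the $k_j$ are exactly the sites of a $2$ preceded by $1^m$. Their indexing is fixed by $k_0\le0<k_1$.

The gaps $k_{j+1}-k_j$ are bounded. So for each $N$ there is $D$ such that, if the $\phi_t$-names of $z,z'$ agree on $[-D,D]$, then:

- $k_j=k'_j$ for $|j|\le N$;
- the points $x=\phi_{s_0}z$ and $x'=\phi_{s'_0}z'$ have $\kappa_0$-names that agree on $[-N,N]$.

Both return times of $S_0$ are congruent to $\beta t$ modulo $t$, so $s_j/t\equiv s_0/t+j\beta\pmod1$. Also $s_j-s_0=s'_j-s'_0$ for $0\le j\le N$, because labels determine return times. Thus $k_j=k_j'$ gives
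$$\lceil s_0/t+j\beta\rceil=\lceil s'_0/t+j\beta\rceil\qquad(0\le j\le N).$$
By (1), $|s_0-s'_0|\le t\,g_N(\beta)$. Moreover $d(x,x')\to0$ uniformly as $N\to\infty$, and $|s_0|,|s_0'|\le P+t$. Hence $d(z,z')=d(\phi_{-s_0}x,\phi_{-s'_0}x')\to0$ uniformly. ∎

*Proof of Theorem D.* The two conditions are necessary, because an embedding injects $\mathrm{Fix}(T^m)$ into the set of $m$-periodic points of a subshift.

For sufficiency, Proposition 1 handles the non-periodic points. The proof of Lemma 6 handles the periodic points: take $\rho=m$ to be the least period and $x_j=T^jx_0$, so that the error $s$ is zero. Combine the two generators using disjoint sets of labels.

Now let $T$ be aperiodic. The inequality $h_{\rm sex}(T)<\log\ell$ is necessary by the argument for 3 ⇒ 1 in Theorem C. Conversely, let $Y$ be a symbolic extension of $T$ with $h_{\rm top}(Y)<\log\ell$. The unit suspension $\Phi$ of $T$ is aperiodic and is a factor of the unit suspension of $Y$. By (F2) and (F3), $h_{\rm sex}(\Phi)<\log\ell$. Theorem C gives a uniform generator for $\phi_1$ with at most $\ell$ labels. Restrict it to the $\phi_1$-invariant set $X\times\{0\}$, on which $\phi_1$ acts as $T$. ∎

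## 8. Proof of Corollary E

We may assume that a symbolic extension exists. By (F2), every symbolic extension has entropy at least $h_{\rm sex}(\Phi)$. Given $H>h_{\rm sex}(\Phi)$, rescale the pair $(1,\sqrt2)$ to get $p_1,p_2$ with $e^{-Hp_1}+e^{-Hp_2}=1$. Theorem B and (6) give a symbolic extension with an embedding and entropy less than $H$. So both infima in the first assertion equal $h_{\rm sex}(\Phi)$.

For the second assertion, fix a symbolic extension $\pi:Y_r\to X$, an invariant measure $\mu$ and $\varepsilon>0$. The function $h^\pi$ is concave and upper semicontinuous, because entropy on $Y_r$ is affine and upper semicontinuous. By the Hahn–Banach theorem there is $f\in C(X)$ with
$$\int f\,d\xi>h^\pi(\xi)\ \text{ for all invariant }\xi,\qquad\int f\,d\mu<h^\pi(\mu)+\varepsilon .$$
All these integrals are positive. After replacing $f$ by a long time average, we may therefore assume $f>0$.

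Let $\Phi^f$ be the time change of $\Phi$ in which the segment from $x$ to $\phi_tx$ takes time $\int_0^tf(\phi_sx)\,ds$. It is aperiodic. Replacing the roof $r$ by
$$r^f(y)=\int_0^{r(y)}f(\pi(y,s))\,ds$$
turns a symbolic extension of $\Phi$ into one of $\Phi^f$, namely the time change of $Y_r$ by $f\circ\pi$. This correspondence is reversed by using $1/f$. It preserves the existence of an embedding $\psi$, because $f\circ\pi\circ\psi=f$. By (F3),
$$h_{\rm top}(Y_{r^f})=\max_\xi\frac{h^\pi(\xi)}{\int f\,d\xi},\tag{7}$$
where $\xi$ ranges over the $\Phi$-invariant measures.

For our $\pi$ this maximum is less than $1$. By the first assertion, $\Phi^f$ has a symbolic extension with an embedding and entropy less than $1$. Let $\pi'$ be the corresponding symbolic extension of $\Phi$. It has an embedding, and (7) applied to $\pi'$ gives
$$h^{\pi'}(\mu)<\int f\,d\mu<h^\pi(\mu)+\varepsilon .\qquad∎$$

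Corollary E concerns infima. We do not claim that, without SFBP, every function $h^\pi$ is realized exactly by an extension with an embedding.
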